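\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Real exchange matrices with large weights]{Sign-coherence and non-periodicity for real exchange matrices with large weights in every rank}
\author{Claude}
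\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $C$-, $G$-matrices of a real skew-symmetrizable matrix of any rank are sign-coherent along every mutation sequence on which the weights $\sqrt{|b_{ij}b_{ji}|}$ at the mutated index are at least $9$. No integrality, acyclicity or monotonicity is assumed. Under the same hypothesis, the tropical $F$-polynomials are convex. If the bound holds on the whole mutation class, then both conjectures of Akagi and Chen hold, the $G$-cones form a fan, and there is no periodicity among $g$-vectors. This applies to every sufficiently large real multiple of a skew-symmetrizable matrix with nonzero off-diagonal entries. The proof carries tropical trees through the mutations and controls their vertices by the Magnus expansion of a free group.

\smallskip\noindent
Keywords: sign-coherence, real exchange matrix, $G$-fan, periodicity, tropical curve.

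\noindent
2020 Mathematics Subject Classification: 13F60, 05E45, 20E05.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Much of the combinatorics of a cluster algebra is encoded in its $c$-vectors and $g$-vectors \cite{FZ07}. Their basic property is \emph{sign-coherence}: no $c$-vector has both a positive and a negative entry. The tropical dualities \cite{NZ12} and the fan structure of the $G$-cones both depend on it. It was proved by representations of quivers with potentials in the skew-symmetric case \cite{DWZ10}, and by scattering diagrams in general \cite{GHKK18}. Both proofs need an integer exchange matrix.

The recursions for $c$-, $g$-vectors make sense for real matrices as well. Akagi and Chen \cite{AC25a} developed this theory, observed that sign-coherence may fail, and asked when it holds. They also stated two conjectures under which the dualities and the $G$-fan survive, see Conjecture~\ref{conj}. The known cases include the rank $2$ matrices of weight $2\cos(\pi/m)$ or at least $2$, and the finite Coxeter types \cite{DT22,AC25a,AY26}. They also include the cluster-cyclic matrices of rank $3$ \cite{AC25b}. For the last class, the shape of the $G$-fan was studied in \cite{AC26}, where it was shown that the $g$-vectors have no periodicity.

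\subsection{Purpose and related works}
The results of \cite{AC25b,AC26} rest on an explicit recursion for the signs of $c$-vectors, which is special to rank $3$. Our purpose is to prove sign-coherence and non-periodicity in every rank, assuming only that the weights are large.

The closest earlier work in higher rank uses the \emph{forks} of Warkentin \cite{War14}, which describe the parts of a mutation class where the weights keep growing. Warkentin showed that these parts of the exchange graph are trees. Ervin \cite{Erv24} used forks to give elementary proofs of sign-coherence for abundant acyclic quivers and for mutation-cyclic quivers of rank $3$. In our setting the initial seed is arbitrary, and the weights may rise and fall any number of times.

We borrow several ideas. The piecewise linear maps of Subsection~\ref{ss:maps} come from \cite{FZ07,Rea14}. Our trees are real versions of the tropical disks behind scattering diagrams \cite{GPS10,GHKK18}. The Magnus expansion and the free differential calculus are classical \cite{Fox53}. The last step of Section~\ref{s:period} adapts the projection argument of Cao and Li \cite{CL20}, and Section~\ref{s:examples} adapts the fork argument of \cite{War14}.

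\subsection{Conventions}
Fix $n\ge2$. Let $B=(b_{ij})\in \mathrm M_n(\R)$ be skew-symmetrizable, with skew-symmetrizer $D=\mathrm{diag}(d_1,\dots,d_n)$. Its \emph{weights} are the numbers $p_{ij}=\sqrt{|b_{ij}b_{ji}|}$ for $i\neq j$. For a sequence $\w=[k_1,\dots,k_d]$ of indices, $B^{\w}$, $C^{\w}$, $G^{\w}$ denote the matrices obtained by mutating along $\w$. The sequence is \emph{reduced} if $k_s\ne k_{s+1}$ for all $s$. We write $e_1,\dots,e_n$ for the basis vectors, $\pr{\,}{\,}$ for the standard pairing, and $[x]_+=\max(x,0)$. For vectors, $[\ ]_+$ and $\ge$ are taken entrywise.

\begin{definition}
The sequence $\w$ is \emph{heavy} if, for each $s$, the matrix $B^{[k_1,\dots,k_{s-1}]}$ satisfies $p_{jk_s}\ge9$ for all $j\ne k_s$. The matrix $B$ is \emph{heavy} if all weights of all matrices $B^{\w}$ are at least $9$.
\end{definition}

\subsection{Main results}
The first theorem needs a hypothesis only along the given sequence.

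\begin{theorem}[Theorem~\ref{thm:sc}]
If $\w$ is heavy, then the columns of $C^{\w}$ and the rows of $G^{\w}$ are sign-coherent. If $B$ is heavy, then both conjectures of Akagi and Chen hold for $B$, and its $G$-cones form a fan.
\end{theorem}

Cluster variables with real exponents are not Laurent polynomials, and it is asked in \cite{AC25a} how real cluster algebras should be defined. The second theorem shows that their Newton polytopes still exist.

\begin{theorem}[Theorem~\ref{thm:convex}]
If $\w$ is heavy, then the tropical $F$-polynomials at $\w$ are convex. Hence, they are the support functions of polytopes.
\end{theorem}

The third theorem is an analogue, in every rank, of the non-periodicity theorem of \cite{AC26}. For integer matrices it gives a statement on cluster variables, see Corollary~\ref{cor:int}.

\begin{theorem}[Theorem~\ref{thm:period}]
A nonempty reduced heavy sequence never returns to the initial $G$-cone. If $B$ is heavy, then all equalities among its $g$-vectors are trivial.
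\end{theorem}

Lastly, heavy matrices are plentiful.

\begin{theorem}[Theorem~\ref{thm:asc} and Corollary~\ref{cor:scale}]
If all weights of $B$ lie in $[L,L^2/2]$ for some $L\ge9$, then $B$ is heavy, whatever the signs of its entries. In particular, if $B$ has no zero off-diagonal entry, then $\lambda B$ is heavy for every sufficiently large real $\lambda$.
\end{theorem}

We do not obtain a complete classification of sign-coherent real matrices. By the rank $2$ classification in \cite{AC25a}, the constant $9$ cannot be replaced by any number below $2$. We expect that $2$ suffices, but we do not prove this.

The method is as follows. Sign-coherence follows if the image of a coordinate hyperplane under mutations has nonnegative normal vectors. We represent such a normal vector by a tropical tree whose unbounded edges have positive masses. A mutation replaces a mass $r$ by a difference $\mu-r$, so we must prove $r\le\mu$. This needs a lower bound for a certain intersection number, which is in general not an entry of an exchange matrix. We obtain the bound from the leading terms of a word in a free group.

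\subsection{Structure of this paper}
Section~\ref{s:pre} contains preliminaries. In Section~\ref{s:trees}, we state the positivity of normal vectors and define the mutation of trees. Section~\ref{s:slope} proves the main estimate. In Section~\ref{s:sc}, we deduce sign-coherence and convexity. Section~\ref{s:period} treats non-periodicity, and Section~\ref{s:examples} gives a criterion for heaviness.

\section{Preliminaries}\label{s:pre}

\subsection{$B$-, $C$-, $G$-matrices}
The mutation $\mu_k$ negates the $k$th row and column of $B$, and replaces every other entry by $b_{ij}+\sign(b_{ik})[b_{ik}b_{kj}]_+$. We start from $C^\emptyset=G^\emptyset=I$. Let $(b_{ij})=B^{\w}$, and let $c_j$, $g_j$ be the columns of $C^{\w}$, $G^{\w}$. The mutation at $k$ is given by $c_k'=-c_k$, by $g_j'=g_j$ for $j\neq k$, and by
\begin{equation}\label{eq:cg}
\begin{aligned}
c_j'&=c_j+[\varepsilon b_{kj}]_+c_k+b_{kj}[-\varepsilon c_k]_+\qquad(j\ne k),\\
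g_k'&=-g_k+\sum_j[-\varepsilon b_{jk}]_+g_j-B[-\varepsilon c_k]_+ .
\end{aligned}
\end{equation}
The result does not depend on $\varepsilon=\pm1$ \cite{FZ07,AC25a}. A vector $c$ is \emph{sign-coherent} if $c\ge0$ or $c\le0$. If $\varepsilon c_k\ge0$, the last term of each line vanishes. The \emph{$G$-cone} of $\w$ is the cone spanned by the columns of $G^{\w}$.

\begin{conjecture}[\cite{AC25a}, see also {\cite[Section~2.1]{AC26}}]\label{conj}
Suppose that all $c$-vectors of $B$ are sign-coherent. Let $B'=B^{\w}$ for any $\w$.

\textup{($a$)} All $c$-vectors of the initial matrices $B'$ and $(B')^\top$ are sign-coherent.

\textup{($b$)} If a $c$-vector $c_i$ of $B'$ equals $\alpha e_j$, then $\alpha=\pm\sqrt{d_i/d_j}$.
\end{conjecture}

If ($a$) and ($b$) hold, then the $G$-cones of $B$ and their faces form a fan \cite[Thm.~8.3]{AC25a}.

The \emph{tropical $F$-polynomials} $f_j^{\w}\colon\R^n\to\R$ are defined by $f_j^\emptyset=0$, by $f'_j=f_j$ for $j\ne k$, and by
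\begin{equation}\label{eq:f}
f_k'(x)=-f_k(x)+\max_{\varepsilon=\pm1}\Bigl(\pr{[\varepsilon c_k]_+}{x}+\sum_j[\varepsilon b_{jk}]_+f_j(x)\Bigr).
\end{equation}
For an integer matrix, they are the support functions of the Newton polytopes of the $F$-polynomials of \cite{FZ07}.

\subsection{Skew-symmetrizing method}
The matrix $\hat B=D^{1/2}BD^{-1/2}$ is skew-symmetric and has the same weights as $B$. The recursions above show that its $B$-, $C$-, $G$-matrices are the conjugates of those of $B$ by $D^{1/2}$ \cite[Prop.~3.5]{AC25a}. They also give $f_j^{\w}(x)=\sqrt{d_j}\,\hat f_j^{\w}(D^{-1/2}x)$. The skew-symmetric matrix attached to $B^\top$ is $-\hat B$. Therefore, \emph{we assume in all proofs that $B$ is skew-symmetric and $D=I$.}

\subsection{Mutation maps}\label{ss:maps}
For an index $k$ and $\varepsilon=\pm1$, define the matrix $E_\varepsilon$ by
\[
(E_\varepsilon x)_k=-x_k,\qquad (E_\varepsilon x)_j=x_j+[\varepsilon b_{jk}]_+x_k\quad(j\ne k).
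\]
We have $E_+-E_-=(Be_k)e_k^\top$, and a direct calculation gives
\begin{gather}
E_\varepsilon^2=I,\qquad E_\varepsilon BE_\varepsilon^\top=\mu_k(B),\qquad E_\varepsilon^\top e_k=-e_k,\label{eq:E1}\\
E_{-\varepsilon}E_\varepsilon x=x+\varepsilon x_kBe_k,\qquad
E_{-\varepsilon}^\top c-E_\varepsilon^\top c=\varepsilon(Bc)_ke_k .\label{eq:E2}
\end{gather}
The \emph{mutation map} is $\eta_k(x)=E_\varepsilon x$, where $\varepsilon x_k\ge0$. Its inverse is the mutation map of $\mu_k(B)$ at $k$.

A \emph{path} is a sequence of matrices $B_0,\dots,B_d$ with $B_s=\mu_{k_s}(B_{s-1})$. Subpaths and reversals of heavy paths are heavy. To each $s$ we attach a copy of $\R^n$, called \emph{chart $s$}, and \emph{step $s$} is the mutation map from chart $s-1$ to chart $s$. We follow points from chart to chart by these maps. Step $s$ \emph{vanishes} at a point if its $k_s$th coordinate in chart $s-1$ is zero.

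A linear form $c$ is \emph{transported} along a point by $c\mapsto E_\varepsilon^\top c$, where $E_\varepsilon$ is the linear piece used at that point. By \eqref{eq:E1}, transport preserves $\pr cx$ and $\pr c{Bc'}$, and it takes the vector $Bc$ to $E_\varepsilon Bc$.

Let $\K$ be the field generated by the entries of $B_0$. For a subset $X$ of a chart, let $\Ann(X)$ be the space of all $c\in\K^n$ vanishing on $X$. For $0\ne c\in\K^n$, a point $x$ is \emph{generic on $c^\perp$} if $\Ann(x)=\K c$. Since $\K$ is countable, such points are dense in $c^\perp$. The mutation maps take generic points to generic points.

\subsection{Magnus expansion}
Let $F$ be the free group on a finite set, and let $|g|$ be the length of the reduced word $g$. The substitution $y\mapsto1+X_y$ for each generator $y$ embeds $\mathbb Q[F]$ in the ring of power series in noncommuting variables $X_y$. We say that a monomial \emph{occurs} in a series if its coefficient is nonzero. For a subgroup $N\subset F$, let $I(N)$ be the span of the elements $g-1$ with $g\in N$.

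\begin{lemma}\label{lem:magnus}
Consider a finite linear combination, with nonzero coefficients, of distinct expressions $g_0Z_1g_1\cdots Z_lg_l$. Here $g_i\in F$, the $Z_i$ are taken from a further set of variables, and $l$ may vary. Choose a term for which $\sum_i|g_i|$ is maximal. Then a monomial $m_0Z_1m_1\cdots Z_lm_l$ occurs in the combination, such that each $X_y$ appears in $m_i$ at most twice as often as $y^{\pm1}$ appears in $g_i$.
\end{lemma}

\begin{proof}
For each $g\in F$, we construct a linear function $\lambda_g$ on $\mathbb Q[F]$ with two properties. It is a combination of coefficients of monomials obeying the stated bound for $g$, and $\lambda_g(h)=\delta_{g,h}$ whenever $|h|\le|g|$. The lemma follows by applying $\lambda_{g_0},\dots,\lambda_{g_l}$ to the slots between $Z_1,\dots,Z_l$. Indeed, any other term with a nonzero value would have larger total length.

Let $\lambda_1$ be the constant coefficient. Suppose that $g=g'y^{\pm1}$ is reduced. Let $\partial$ be the Fox derivative with respect to $y$, so that the coefficient of $m$ in $\partial\Phi$ is that of $mX_y$ in $\Phi$. We have $\partial1=0$ and
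\[
\partial(hy)=\partial h+h,\qquad\partial(hy^{-1})=\partial h-hy^{-1},\qquad\partial(hy')=\partial h
\]
for every letter $y'\ne y^{\pm1}$. Set $D^+\Phi=\partial\Phi+\partial^2\Phi$, $D^-\Phi=(\partial^2\Phi)y$, and $\lambda_g=\lambda_{g'}\circ D^\pm$. The first property is clear. For the second, we compute
\begin{align*}
D^+(hy)&=h+2\partial h+\partial^2h,& D^+(hy^{-1})&=\partial^2h,& D^+(hy')&=\partial h+\partial^2h,\\
D^-(hy^{-1})&=h+(\partial^2h-\partial h)y,& D^-(hy)&=(\partial^2h+\partial h)y,& D^-(hy')&=(\partial^2h)y.
\end{align*}
For $j\ge1$, both $\partial^jh$ and $(\partial^jh)y$ are combinations of prefixes of $h$. The former involves $h$ itself only if $h$ ends in $y^{-1}$, and the latter only if $h$ ends in $y$. Since $g'$ does not end in $y^{\mp1}$, the second property follows by induction.
\end{proof}

\section{Tropical trees}\label{s:trees}

\subsection{Positivity of normal vectors}
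The following proposition is proved in Subsection~\ref{ss:proofP}.

\begin{proposition}\label{prop:P}
Consider a heavy path, and let $x$ be generic on $e_l^\perp$ in the first chart. Suppose that no step vanishes at $x$. Then the transport of $e_l$ to the last chart is nonnegative. If it is proportional to a basis vector, then it equals that basis vector.
\end{proposition}

We record how to handle vanishing steps.

\begin{lemma}\label{lem:wall}
Consider a heavy path such that Proposition~\ref{prop:P} holds for all its subpaths. Let $x$ be generic on $e_l^\perp$ in the first chart, and suppose that exactly $m$ steps vanish at $x$.

\textup{($a$)} Just before the $j$th vanishing step, say at the index $k$, the transport of $e_l$ is $(-1)^{j-1}e_k$. Its transport $c$ to the last chart satisfies $(-1)^mc\ge0$. If $c$ is proportional to $e_i$, then $c=(-1)^me_i$.

\textup{($b$)} If $m$ is even, the composite of all steps is linear near $x$. If $m$ is odd, then near $x$ it is $\eta_l$ followed by a linear isomorphism.
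\end{lemma}

\begin{proof}
At the first vanishing step, the transported form is proportional to $e_k$ by genericity. It equals $e_k$ by Proposition~\ref{prop:P}, and either linear piece takes it to $-e_k$. Starting again from the next chart, we obtain ($a$).

For ($b$), identify all charts by the linear pieces used near $x$ on the side $y_l<0$. By ($a$) and \eqref{eq:E2}, the $j$th vanishing step becomes $y\mapsto y+(-1)^{j-1}[y_l]_+B_0e_l$. The other steps become the identity near $x$. Consecutive vanishing steps therefore cancel.
\end{proof}

\subsection{Mutation of trees}

\begin{definition}
A \emph{tropical tree} for $B$ is a finite rooted tree $\Gamma$ mapped to $\R^n$, with edges oriented away from the root. The root has valency one and is not counted as a vertex. Every other end is an unbounded edge, called a \emph{leg}. Each edge has a \emph{class} $c\in\K^n$, and we require the following.
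\begin{enumerate}
\item An edge of class $c$ is mapped to a segment or a ray of direction $Bc\ne0$, whose annihilator is $\K c$.
\item Each vertex has at least two outgoing edges. Their classes are pairwise non-proportional, and their sum is the incoming class.
\item Each leg has class $re_j$ for some $j$ and some $r>0$.
\end{enumerate}
\end{definition}

By (2) and (3), all classes are nonnegative. Moreover, an edge whose class is proportional to a basis vector is a leg.

Fix $k$. A \emph{crossing} is a point $p$ of $\Gamma$, other than the root, such that $p_k=0$ and the incoming class $a$ at $p$ is not proportional to $e_k$. If $p$ is not a vertex, we regard it as having one outgoing edge. By (1), the kernel of $c\mapsto\pr c{Ba}$ on $\Ann(p)$ is $\K a$. Hence,
\begin{equation}\label{eq:ann}
\Ann(p)=\K a\oplus\K e_k,\qquad (Ba)_k\ne0 .
\end{equation}
An outgoing class at $p$ is thus of the form $c=\lambda a+\nu e_k$. Since $c\ge0$ and $a$ has a positive entry other than the $k$th, we have $\lambda\ge0$. If $\lambda=0$, the edge is a leg inside $e_k^\perp$. Otherwise,
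\begin{equation}\label{eq:side}
\sign(Bc)_k=\sign(Ba)_k .
\end{equation}
Set $\mu(p)=|(Ba)_k|$. Let $r(p)e_k$ be the class of the leg at $p$ inside $e_k^\perp$, where $r(p)=0$ if there is none.

Suppose that the root is not on $e_k^\perp$. We define the \emph{mutation} of $\Gamma$ as follows. Delete the legs inside $e_k^\perp$, apply $\eta_k$, and transport the classes. At each crossing $p$, attach a leg of class $(\mu(p)-r(p))e_k$ unless this class is zero. Finally, forget the vertices left with one outgoing edge.

\begin{lemma}\label{lem:tree}
Suppose that $b_{jk}\ne0$ for all $j\ne k$, and that $r(p)\le\mu(p)$ at every crossing. Then the mutation of $\Gamma$ is a tropical tree for $\mu_k(B)$.
\end{lemma}

\begin{proof}
Condition (1) is preserved by transport. It holds for a new leg because the skew form is nondegenerate on $\Ann(p)$ by \eqref{eq:ann}.

At a crossing, let $\varepsilon=\sign(Ba)_k$. The incoming edge is moved by $E_{-\varepsilon}$. By \eqref{eq:side}, the remaining outgoing edges are moved by $E_\varepsilon$. Summing over their classes $c$, we obtain from \eqref{eq:E2} that
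\[
E_{-\varepsilon}^\top a=E_\varepsilon^\top a+\mu(p)e_k=\sum_cE_\varepsilon^\top c+(\mu(p)-r(p))e_k .
\]
This gives (2). The far end of a leg of class $re_j$ with $j\ne k$ is moved by $E_\varepsilon$ with $\varepsilon=\sign b_{kj}$. Then $E_\varepsilon^\top e_j=e_j$, which gives (3).
\end{proof}

\section{The slope estimate}\label{s:slope}

We prove Proposition~\ref{prop:P} by induction on the length $d$, the case $d=0$ being trivial. Throughout this section, we fix a heavy path of length $d\geq1$ and a point $x$ as in the proposition. We assume the proposition for all shorter heavy paths.

Let $\Gamma_0$ be the tree with root $x$ and a single leg of class $e_l$. Its direction is nonzero because $k_1\ne l$. We fix $d'\le d$ such that the successive mutations $\Gamma_0,\dots,\Gamma_{d'}$ are tropical trees. We refer to the index $s$ as \emph{time}.

\subsection{Histories and their words}

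\begin{definition}
A \emph{history} consists of times $i\le j\le d'$ and a marked point on a leg of $\Gamma_i$. The point must not be a vertex, and none of the steps $i+1,\dots,j$ may vanish at it. It then gives a marked point on each of $\Gamma_i,\dots,\Gamma_j$. The history is \emph{closed} if the marked point of $\Gamma_j$ is again on a leg.
\end{definition}

Within a history, we divide all classes by the same positive number, so that the class at the marked point is a basis vector at time $i$. We call the results \emph{normalized classes}. We identify the charts $i,\dots,j$ by the linear pieces used at the marked point.

A \emph{family} is a finite list of histories, each with a linear identification of its charts with one fixed space $\R^n$. We require that all exchange matrices become the same matrix $\Omega$, that all marked points become the same point $q$, and that all normalized classes at $q$ become the same form $a$. The \emph{size} of a family is the total number of crossings beyond the marked points, over all steps of all its histories.

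The \emph{letter} $\gamma_s$ of step $s$ is the form $e_{k_s}$ of chart $s-1$, viewed in the fixed space. The form $e_{k_s}$ of chart $s$ is then $-\gamma_s$. Let $F$ be the free group generated by those forms $\gamma=\pm\gamma_s$ for which $\pr\gamma q>0$. Equal forms give the same generator, and $-\gamma$ stands for the inverse of $\gamma$. The \emph{word} of a history is $\gamma_{i+1}\cdots\gamma_j\in F$.

The variable $X_\gamma$ has \emph{value} $\pr\gamma y$ at a point $y$, and \emph{slope} $\pr\gamma{\Omega a}$. We extend both additively to monomials. Thus, the slope is the rate of change of the value along the edge.

\begin{proposition}[Slope estimate]\label{prop:slope}
Consider a family of closed histories, and let $N\subset F$ be the subgroup generated by their words.

\textup{($a$)} At the end of each history, the normalized class at the marked point is a basis vector.

\textup{($b$)} Let $0\ne\Phi\in I(N)$. Every monomial of $\Phi$ of least value at $q$ has slope at least $9$.
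\end{proposition}

We will use the following evident comparison. Let $y'=y+\delta\Omega a$ with $\delta>0$, and let $m$, $m'$ be monomials of a series $\Phi$.
\begin{equation}\label{eq:compare}
\text{If $m$ has least value at $y$ and $m'$ at $y'$, then }\mathrm{slope}(m)\ge\mathrm{slope}(m').
\end{equation}

\subsection{Structure at the first crossing}\label{ss:vertex}
In this subsection, we fix a family of positive size, whose histories need not be closed. We assume Proposition~\ref{prop:slope} for all families of smaller size.

Let $p$ be the first point of the ray $q+\R_{>0}\Omega a$ at which some letter vanishes. Such a point exists, since otherwise the ray would never be crossed. At all times, the segment from $q$ to $p$ belongs to the tree and has no vertex before $p$. A letter is \emph{local} if it vanishes at $p$.

A nonlocal step acts as the identity near $p$. For a local letter $\gamma$, set
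\[
\varepsilon(\gamma)=\sign\pr\gamma{\Omega a},\qquad\mu=|\pr\gamma{\Omega a}|,\qquad
\tau_\gamma(c)=c+\varepsilon(\gamma)\pr\gamma{\Omega c}\gamma .
\]
By \eqref{eq:E2}, the step acts on the outgoing classes at $p$ as follows. It removes the class $r\gamma$ if there is one, applies $\tau_\gamma$ to the other classes, and adds the class $(\mu-r)(-\gamma)$ if it is nonzero. On points, it fixes the side of $\gamma^\perp$ containing $q$, and it is $y\mapsto y+|\pr\gamma y|\Omega\gamma$ on the other side. Both actions are undone by the letter $-\gamma$.

The \emph{state} of a history at a given time is the product, in $F$, of its local letters so far. By the previous paragraph, the outgoing classes at $p$ depend only on the state. The states of the family form a finite subtree $\cS$ of the Cayley tree of $F$. We call the direction away from $1$ \emph{outward}.

Follow an outgoing class along the edges of $\cS$ for as long as it is not removed. We call the resulting object a \emph{branch} $z$. It is present on a subtree $\cS_z$, and we let $t_z$ be the state of $\cS_z$ nearest to $1$. The \emph{main branch} $z_0$ is the only branch at $1$, and we put $u_{z_0}=a$. Any other branch $z$ is added by the outward edge ending at $t_z$. If that edge has letter $\gamma$, we put $u_z=-\gamma$.

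Applying the maps $\tau_\gamma$, we obtain forms $u_{z,t}$ for $t\in\cS_z$, with $u_{z,t_z}=u_z$. The class of $z$ is $r_zu_{z,t}$ for a constant \emph{mass} $r_z>0$, and $r_{z_0}=1$. For an edge $h$ of $\cS$ with letter $\gamma$, put $\mu_h=|\pr\gamma{\Omega a}|$. If $h\subset\cS_z$, put $\beta_{hz}=|\pr\gamma{\Omega u_{z,t}}|>0$, where $t$ is either end of $h$. By \eqref{eq:side},
\begin{equation}\label{eq:balance}
a=\sum_{z:\,t\in\cS_z}r_zu_{z,t},\qquad \mu_h=\sum_{z:\,h\subset\cS_z}r_z\beta_{hz}.
\end{equation}

\begin{lemma}\label{lem:monotone}
In the reduced word of a state, all letters have the same sign $\varepsilon(\gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be adjacent letters of opposite signs. They come from steps $s<s'$ of one history, between which the local letters cancel. So the path from chart $s$ to chart $s'-1$ is linear near $p$.

Apply Lemma~\ref{lem:wall} to this path at a generic point of $e_{k_s}^\perp$ near $p$. Since $\eta_{k_s}$ is not linear there, the number of vanishing steps is even. Hence, $-\gamma$ is nonnegative in chart $s'-1$. In the same way, the reversed path shows that $\gamma'$ is nonnegative in chart $s$.

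By \eqref{eq:ann}, we can write $\gamma'=\lambda(-\gamma)+\nu a$. Pairing with $\Omega a$ gives $\lambda>0$. In chart $s$, the form $-\gamma$ is a basis vector, and $a\ge0$ is not proportional to it. Thus, $\nu\ge0$. The same argument in chart $s'-1$, applied to $-\lambda\gamma=\gamma'-\nu a$, gives $\nu\le0$. Now Lemma~\ref{lem:wall}($a$) gives $\gamma'=-\gamma$, which contradicts reducedness.
\end{proof}

Next, we attach histories to a branch $z$. Mark a point on $z$ very close to $p$. Each maximal time interval during which a given history has its state in $\cS_z$ gives a new history, which we call a \emph{visit} to $z$. It begins on a leg, and it is closed if it ends by the removal of $z$. Since $\cS$ is a tree, the first visit within a history begins at $t_z$, and every later visit begins at the state where the previous one ended.

Define $\Lambda_{t_z}=\mathrm{id}$, and $\Lambda_{t\gamma}=\Lambda_t\tau_\gamma^{-1}$ along the edges of $\cS_z$. These maps preserve the skew form and the values at $p$, and $\Lambda_tu_{z,t}=u_z$. Composing the old identification of forms with $\Lambda_t$ at the state $t$ identifies the charts of a visit by the linear pieces at its own marked point. In this way, a letter $\gamma$ used at $t$ becomes $\Lambda_t\gamma$, and the marked point becomes $q_z=p+\delta\Omega u_z$ for a small $\delta>0$. The variable of an edge $h\subset\cS_z$ has value $0$ at $p$ and slope $\beta_{hz}$.

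Let $\pi_t$ be the word of new letters along the path from $t_z$ to $t$. Distinct edges leaving a state have distinct new letters. Therefore,
\begin{equation}\label{eq:dist}
|\pi_t^{-1}\pi_{t'}|\text{ is the distance from $t$ to $t'$ in $\cS_z$.}
\end{equation}

\begin{lemma}\label{lem:visit}
\textup{($a$)} Every visit to $z$ has normalized class $u_z$. Whenever $z$ is a leg, $u_{z,t}$ is a basis vector of the current chart.

\textup{($b$)} Consider some visits to $z$, each of which is closed or is cut off at a time when $z$ is a leg. Let $N'$ be the subgroup generated by their words. In any nonzero element of $I(N')$, every monomial of least value at $p$ has slope at least $9$.
\end{lemma}

\begin{proof}
The visits omit the crossings at $p$, so their total size is smaller than that of the given family. We prove ($a$) in the order of time. The first assertion is clear if the visit begins together with the given history, or is entered by the outward edge ending at $t_z$. Otherwise, it is entered by reversing the step that ended the previous visit. That step has letter $u_{z,t}$ by the second assertion for the previous visit, so the first assertion holds again. The second assertion follows from the first and Proposition~\ref{prop:slope}($a$).

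By ($a$), the visits in ($b$) form a family. Apply Proposition~\ref{prop:slope}($b$) at $q_z$, and then \eqref{eq:compare} with $y=p$ and $y'=q_z$.
\end{proof}

For an outward edge $h$, let $r_h^+$ and $r_h^-$ be the masses that it adds and removes, taken to be zero when there is no such branch. By Lemma~\ref{lem:visit}($a$), we have $r_h^++r_h^-=\mu_h$.

\begin{lemma}\label{lem:growth}
\textup{($a$)} Every outward edge satisfies $r_h^+\ge78\,r_h^-$. In particular, $r_h^+>0$.

\textup{($b$)} Suppose that $z$ is a leg at a time when the state is $t\ne1$, and that $z$ is not the branch added by the last edge of $t$. Then $|\pr{u_{z,t}}{\Omega a}|\ge79\,r_z$.
\end{lemma}

\begin{proof}
We use induction on the distance from $1$. An edge starting at $1$ removes nothing. Assume ($a$) for the edges from $1$ to $t$. Let $h$ be the last of them, and let $z'$ be the branch that it adds.

Let $z$ be as in ($b$), so that $h\subset\cS_z$. We claim that the letters of $\pi_t$ are pairwise non-proportional. Otherwise, take one of them, $\gamma$, and the first later one, $\gamma'$, proportional to it. The branch added by $\gamma$ is removed by $\gamma'$, so $\gamma'$ is a positive multiple of $-\gamma$. Then $\pr\gamma{\Omega u_z}$ and $\pr{\gamma'}{\Omega u_z}$ have opposite signs. By \eqref{eq:side}, this contradicts Lemma~\ref{lem:monotone}.

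Let $g$ be the product of the words of the visits to $z$ in this history, up to the present time. The part of $g-1$ of value zero at $p$ is $\pi_t-1$. By the claim, the variable of $h$ occurs in it as a monomial of degree one. Hence, Lemma~\ref{lem:visit}($b$) gives $\beta_{hz}\ge9$.

By ($a$) and \eqref{eq:balance}, we have $r_{z'}\ge\frac{78}{79}\mu_h\ge\frac{78}{79}\beta_{hz}r_z$. Since $u_{z,t}$ is a basis vector, \eqref{eq:side} gives
\[
|\pr{u_{z,t}}{\Omega a}|\ge r_{z'}|\pr{u_{z,t}}{\Omega u_{z',t}}|=r_{z'}\beta_{hz}\ge\tfrac{78}{79}\cdot81\,r_z>79\,r_z .
\]
This proves ($b$) at $t$. An outward edge starting at $t$ cannot remove $z'$, because its letter would then be $u_{z',t}$, which leads back along $h$. Thus, ($b$) implies ($a$) for that edge.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slope}}

\begin{proof}
We use induction on the size. If the size is zero, each marked point stays on a leg of normalized class $e_j$ for some $j$. Along this leg, the $k_s$th coordinate moves away from zero at the rate $|b_{k_sj}|\ge9$. So every variable has slope at least $9$, and both assertions hold.

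Let the size be positive, and use the notation of Subsection~\ref{ss:vertex}. By Lemma~\ref{lem:growth}($a$), every state other than $1$ has at least two branches. Hence, every history ends at the state $1$, and all visits are closed. Assertion ($a$) is now Lemma~\ref{lem:visit}($a$) for the main branch. We prove ($b$) in four steps.

\smallskip\noindent
\emph{Step 1: a leading monomial.}
Let $\hat F$ be the free group on the pairs $(t,\gamma)$ such that the nonlocal generator $\gamma$, or its inverse, is used at the state $t$. A history or a visit gives a word in $\hat F$: record each nonlocal step together with its state. The homomorphism $\sigma\colon(t,\gamma)\mapsto t\gamma t^{-1}$ recovers the words of the given histories, because they end at $1$. Let $\hat N\subset\hat F$ be generated by their new words, and choose $\hat\Phi\in I(\hat N)$ with $\sigma(\hat\Phi)=\Phi$.

Give $X_{(t,\gamma)}$ the positive value $\pr\gamma p$. Let $f$ be the part of $\hat\Phi$ of least value. It is a nonzero polynomial without constant term. A monomial
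\[
M=X_{(t_1,\gamma_1)}\cdots X_{(t_l,\gamma_l)}
\]
determines a closed walk $W$ in $\cS$, which passes through $1,t_1,\dots,t_l,1$ along shortest paths. Its image is
\[
\sigma(M)=t_1X_{\gamma_1}(t_1^{-1}t_2)X_{\gamma_2}\cdots X_{\gamma_l}t_l^{-1}.
\]
Fix a monomial $M$ of $f$ whose walk is longest. In the given family, the variable of an edge $h$ has value $0$ at $p$ and slope $-\mu_h$. By Lemma~\ref{lem:magnus}, a monomial $m^*$ occurs in $\sigma(f)$ with
\begin{equation}\label{eq:root}
\mathrm{slope}(m^*)\ge\sum_{i=1}^l\pr{\gamma_i}{\Omega a}-2\sum_{h\in W}\mu_h .
\end{equation}
Here and below, the edges of a walk are counted with multiplicity. The monomial $m^*$ has least value at $p$ in $\Phi$. By \eqref{eq:compare}, it remains to show that its slope is at least $9$.

\smallskip\noindent
\emph{Step 2: an inequality for each branch.}
Fix $z$, and call a generator $(t,\gamma)$ \emph{inner} if $t\in\cS_z$ and \emph{outer} otherwise. A \emph{run} of $z$ is a maximal nonempty block of consecutive inner variables in $M$. Write $M=M_-M_0M_+$, where $M_0$ is a run. Let $W_0$ be the maximal subwalk of $W$ inside $\cS_z$ passing through this run. We claim that
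\begin{equation}\label{eq:run}
\sum_{i\in M_0}\pr{\gamma_i}{\Omega u_{z,t_i}}+2\sum_{h\in W_0}\beta_{hz}\ge9 .
\end{equation}

Each state $t$ at which a visit to $z$ begins or ends is joined to $t_z$ by a chain of visits. Let $\varpi_t\in\hat F$ be the word of one such chain, with $\varpi_{t_z}=1$. Let $N_z\subset\hat F$ be generated by the elements $\varpi_t\hat g\varpi_{t'}^{-1}$, where $\hat g$ is the word of a visit from $t$ to $t'$. On the inner generators, define
\[
\sigma_z\colon(t,\gamma)\mapsto\pi_t(\Lambda_t\gamma)\pi_t^{-1}.
\]
The word of that visit at $q_z$ is $\pi_t^{-1}\sigma_z(\hat g)\pi_{t'}$. Hence, $\sigma_z(N_z)$ lies in the subgroup generated by the words of the visits at $q_z$.

For any state $t$, let $\bar t$ be the nearest state of $\cS_z$. Let $\theta$ be the automorphism of $\hat F$ that fixes the inner generators and takes an outer generator $\xi=(t,\gamma)$ to $\varpi_{\bar t}^{-1}\xi\varpi_{\bar t}$. Cutting each history into its visits and the intervals between them, we see that $\theta(\hat N)$ lies in the subgroup generated by $N_z$ and the outer generators. Also, $\theta$ changes each variable only by terms of larger value. So $f$ is still the part of least value in $\theta(\hat\Phi)$.

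Let $\Psi$ be the series in the inner variables in which each nonempty monomial $m$ has the coefficient of $M_-mM_+$ in $\theta(\hat\Phi)$. The element $\theta(\hat\Phi)$ is a finite sum of alternating products of elements of $I(N_z)$ and of series in the outer variables without constant term. Each such product contributes to $\Psi$ a scalar multiple of one of its factors from $I(N_z)$, or nothing. Thus, $\Psi\in I(N_z)$. Its part $\Psi_0$ of least value consists of those $m$ for which $M_-mM_+$ occurs in $f$.

Let $t_-$ and $t_+$ be the ends of $W_0$. They depend only on $M_-$ and $M_+$. By the choice of $M$ and by \eqref{eq:dist}, the term coming from $M_0$ has maximal total length in
\[
\pi_{t_-}^{-1}\sigma_z(\Psi_0)\pi_{t_+},
\]
and distinct monomials of $\Psi_0$ give distinct terms. By Lemma~\ref{lem:magnus}, this series has a monomial whose slope is at most the left side of \eqref{eq:run}. In particular, $\sigma_z(\Psi_0)\ne0$, so it is the part of $\sigma_z(\Psi)$ of least value at $p$. By Lemma~\ref{lem:visit}($b$), all its monomials have slope at least $9$. The factors $\pi_{t_-}^{-1}$ and $\pi_{t_+}$ only add variables of positive slope. This proves \eqref{eq:run}.

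\smallskip\noindent
\emph{Step 3: summation.}
Let $n_z$ be the number of runs of $z$. For a fixed $z$, different runs give disjoint subwalks of $W$. Multiply \eqref{eq:run} by $r_z$, and sum over all runs of all branches. By \eqref{eq:balance}, we obtain
\[
\sum_{i=1}^l\pr{\gamma_i}{\Omega a}+2\sum_{h\in W}\mu_h\ge9\sum_zr_zn_z .
\]
The walk $W$ traverses each edge equally often in the two directions. Put $R=\sum_{z\ne z_0}r_zn_z$. Then \eqref{eq:root} gives
\begin{equation}\label{eq:sum}
\mathrm{slope}(m^*)\ge9n_{z_0}+9R-8\sum_{h\in W\text{ outward}}\mu_h .
\end{equation}

\smallskip\noindent
\emph{Step 4: the outward edges.}
Put $t_0=1$. The shortest path from $t_{i-1}$ to $t_i$ goes first inward and then outward. Let $S_i$ be the total mass added on its outward part. Let $S_i'$ be the total mass of those added branches that are still present at $t_i$. By Lemma~\ref{lem:growth}($a$), the mass removed on this part is at most $S_i/78$. Hence, $S_i'\ge\frac{77}{78}S_i$, and the sum of the $\mu_h$ on this part is at most $\frac{79}{78}S_i\le\frac{79}{77}S_i'$.

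A branch counted in $S_i'$ is not the main branch, and it is present at $t_i$ but not at $t_{i-1}$. So one of its runs begins at $i$, and $\sum_iS_i'\le R$. The last part of $W$, from $t_l$ to $1$, has no outward edge. Therefore, \eqref{eq:sum} gives
\[
\mathrm{slope}(m^*)\ge9n_{z_0}+\Bigl(9-8\cdot\frac{79}{77}\Bigr)R=9n_{z_0}+\frac{61}{77}R .
\]
If $n_{z_0}\ge1$, we are done. Otherwise, the main branch is removed on the way from $1$ to $t_1$. Every removal on this way adds a branch of at least $78$ times the removed mass. So some branch at $t_1$ has mass at least $78$, and $R\ge78$. The slope is again at least $9$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:P}}\label{ss:proofP}

\begin{proof}
Suppose that $d'<d$. We show that $r(p)\le\mu(p)$ at each crossing $p$ of $\Gamma_{d'}$ for the index $k=k_{d'+1}$. We may assume that $r(p)>0$. Then $p$ is a vertex with a leg $z$ inside $e_k^\perp$.

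Trace a short piece of the incoming edge at $p$ back in time, until it lies on a newly attached leg or on $\Gamma_0$. Mark a point of this piece very close to $p$. This gives a history ending at time $d'$, for which $p$ is the point of Subsection~\ref{ss:vertex}. Its final state $t$ is not $1$. Let $h$ be the last edge of $t$. By Lemma~\ref{lem:visit}($a$), we have $u_{z,t}=e_k$, so we need
\[
r_z\le|\pr{u_{z,t}}{\Omega a}|.
\]
If $z$ is added by $h$, this is the inequality $r_h^+\le\mu_h$. Otherwise, it follows from Lemma~\ref{lem:growth}($b$). By Lemma~\ref{lem:tree}, $\Gamma_{d'+1}$ is a tropical tree.

Hence, we may take $d'=d$. The transport of $e_l$ is the class at the root of $\Gamma_d$, so it is nonnegative. If it is proportional to a basis vector, then $\Gamma_d$ is a single leg. Marking the root gives a closed history, and Proposition~\ref{prop:slope}($a$) completes the proof.
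\end{proof}

From now on, Lemma~\ref{lem:wall} and Proposition~\ref{prop:slope} are available for all heavy paths.

\section{Sign-coherence and convexity}\label{s:sc}

\subsection{Sign-coherence}
Let $O=\R_{>0}^n$.

\begin{theorem}\label{thm:sc}
Let $B$ be a real skew-symmetrizable matrix, and let $\w$ be heavy.

\textup{($a$)} The columns of $C^{\w}$ and the rows of $G^{\w}$ are sign-coherent.

\textup{($b$)} If $c_i^{\w}=\alpha e_j$, then $\alpha=\pm\sqrt{d_i/d_j}$.

In particular, if $B$ is heavy, then both assertions of Conjecture~\ref{conj} hold, and the $G$-cones of $B$ and their faces form a fan.
\end{theorem}

We first show that the orthant is never cut.

\begin{lemma}\label{lem:orthant}
The composite of the steps of a heavy path is linear on $O$, and none of its coordinate functions vanishes anywhere on $O$.
\end{lemma}

\begin{proof}
By induction on the length, no step vanishes on $O$, so the composite is linear there. Suppose that its $j$th coordinate function $c$ has a zero in $O$. Choose such a zero generic on $c^\perp$. Proposition~\ref{prop:P} for the reversed path gives $c\ge0$. Since $c\ne0$, this is a contradiction.
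\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $M_s$ be the matrix of the map from chart $s$ to chart $0$, restricted to $O$. Its rows are sign-coherent by Lemma~\ref{lem:orthant}. Put $P_s=(M_s^\top)^{-1}$.

In chart $s$, take a point $x$ that is generic on $e_k^\perp$ and whose other coordinates are positive. Suppose that $m$ steps of the path back to chart $0$ vanish at $x$, and put $\varepsilon=(-1)^m$. The transport of $e_k$ is $P_se_k$. By Lemma~\ref{lem:wall}($a$), we have $\varepsilon P_se_k\ge0$, and this vector is a basis vector whenever it is proportional to one.

Now take $k=k_{s+1}$. Near $x$, the orthant of chart $s+1$ corresponds to the side $y_k<0$ of chart $s$, by the map $E_-$. By Lemma~\ref{lem:wall}($b$), the map from this side to chart $0$ is $M_s$ if $m$ is even, and $M_sE_+E_-$ if $m$ is odd. In both cases,
\begin{equation}\label{eq:M}
M_{s+1}=M_sE_{-\varepsilon},\qquad P_{s+1}=P_sE_{-\varepsilon}^\top .
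\end{equation}
These are the recursions \eqref{eq:cg} with $\varepsilon c_k\ge0$. By induction, $M_s$ is the $G$-matrix and $P_s$ is the $C$-matrix. This proves ($a$) and ($b$).

If $B$ is heavy, then so are all $B^{\w}$ and their transposes. The last assertion follows.
\end{proof}

\subsection{Convexity of tropical $F$-polynomials}

\begin{theorem}\label{thm:convex}
If $\w$ is heavy, then every $f_j^{\w}$ is convex.
\end{theorem}

\begin{proof}
At a given time, let $f=(f_1,\dots,f_n)^\top$. Let $y(x)$ be the image of a point $x$ of chart $0$, and let $B$, $C$ be the current matrices. We claim that $y=C^\top x-Bf$. Assume this at one time, and let $\varepsilon c_k\ge0$. Then \eqref{eq:f} reads
\begin{equation}\label{eq:f2}
f'=E_{-\varepsilon}^\top f+[\varepsilon y_k]_+e_k .
\end{equation}
By \eqref{eq:E1} and \eqref{eq:M}, we get $(C')^\top x-B'f'=E_{-\varepsilon}y+[\varepsilon y_k]_+Be_k=\eta_k(y)$. This proves the claim.

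The functions $f_j$ are continuous, and they are linear on each region of a finite arrangement of hyperplanes defined over $\K$. It suffices to check convexity near a generic point $x$ of one of these hyperplanes. If no step vanishes at $x$, then $f$ is linear there. Otherwise, let $\ell$ be the linear function $y_k$ at the first vanishing step. At each time, near $x$, we can write
\[
f=(\text{linear})+[\ell]_+\kappa,\qquad\kappa\in\R^n .
\]
We must show that $\kappa\ge0$. The first vanishing step changes $\kappa$ from $0$ to $e_k$. By \eqref{eq:f2} and \eqref{eq:E2}, a nonvanishing step replaces $\kappa$ by $E_\delta^\top\kappa$, where $\delta=\sign y_k$. That is, $\kappa$ is transported. By Proposition~\ref{prop:P}, it stays nonnegative, and it equals $e_{k'}$ just before the next vanishing step, whose index is $k'$. At that step $y_{k'}=-\ell$, so \eqref{eq:f2} gives $\kappa=-e_{k'}+e_{k'}=0$. By Lemma~\ref{lem:wall}($a$), the same pattern then repeats.
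\end{proof}

\section{Non-periodicity of $g$-vectors}\label{s:period}

Let $\w$ and $\bu$ be reduced sequences. Following \cite{AC26}, we call an equality $g_l^{\w}=g_m^{\bu}$ \emph{trivial} if $l=m$ and the reduced sequence leading from $\w$ to $\bu$ does not contain $l$.

\begin{theorem}\label{thm:period}
Let $B$ be a real skew-symmetrizable matrix.

\textup{($a$)} If $\w$ is nonempty, reduced and heavy, then its $G$-cone is not the initial one.

\textup{($b$)} If $B$ is heavy, then every equality $g_l^{\w}=\lambda g_m^{\bu}$ with $\lambda>0$ is a trivial equality.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:period}\textup{($a$)}]
Suppose the contrary. Then the composite $\eta$ of all steps is given on $O$ by a monomial matrix $P$ with nonnegative entries. Take a finite arrangement of hyperplanes over $\K$, on each open region of which no step vanishes.

Let $x$ be a generic point of a facet of a region on which $\eta=P$. Suppose that $m>0$ steps vanish at $x$. Let $\gamma$ be the mutated coordinate of the first such step, viewed as a form on chart $0$. Proposition~\ref{prop:P} for the reversed path gives $\gamma\ge0$. Hence, its transport $(P^\top)^{-1}\gamma$ to the last chart is nonnegative. By Lemma~\ref{lem:wall}, $m$ is even, and $\eta=P$ on the adjacent region too. Thus, $\eta=P$ everywhere, and an even number of steps vanish at a generic point of any facet.

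Choose $v\in\R^n$ such that no step vanishes at $v$ or $-v$. Add an index $*$, which will not be mutated, and consider
\[
B^\pm=\begin{pmatrix}B&\pm v\\ \mp v^\top&0\end{pmatrix}.
\]
The last column changes by the mutation maps. After multiplying $v$ by a large number, $\w$ is heavy for both matrices. We enlarge $\K$ by the entries of $v$. Whether a step vanishes depends only on the first $n$ coordinates. So, by Lemma~\ref{lem:wall}($b$), the composite map for $B^\pm$ is also linear. Along the point $B^\pm e_*$, the form $e_*$ is transported to $e_*$, as in the proof of Lemma~\ref{lem:tree}. By linearity, the same holds along every point at which no step vanishes.

Let $x$ be generic on $e_*^\perp$, and start from the leg of class $e_*$ with root $x$. No step vanishes at $x$. The last tree has class $e_*$ at its root, so it is a single leg. Marking the root, we obtain a closed history for each of $B^+$ and $B^-$.

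The two histories have the same word $g=\gamma_1\cdots\gamma_d$, since the letters involve only the first $n$ coordinates. This word is reduced: $-\gamma_s$ and $\gamma_{s+1}$ are the distinct basis vectors $e_{k_s}$ and $e_{k_{s+1}}$ of chart $s$. Hence, $g-1\ne0$. Take one of its monomials of least value at $x$. By Proposition~\ref{prop:slope}($b$), it has slope at least $9$ both along $v$ and along $-v$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}\textup{($b$)}]
Identify the charts of all reduced sequences by the mutation maps. Let $O^t$ be the closed orthant of the chart of $t$. By the proof of Theorem~\ref{thm:sc}, in any chart, $O^t$ is the $G$-cone of $t$ with respect to that chart. Its inward normal vectors are the corresponding $c$-vectors. We may therefore assume that $\w=\emptyset$. Let $\xi$ be the point $e_l$ of the initial chart, and let $\bu=[k_1,\dots,k_d]$.

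We construct reduced sequences $t_0,\dots,t_d$, not containing $l$, such that the normal vectors $c_j$ ($j\ne l$) of $O^{t_s}$ are nonnegative in chart $s$. Put $t_0=\emptyset$. In passing from chart $s-1$ to chart $s$, a normal vector changes only in its entry $k=k_s$. By sign-coherence, it keeps its sign unless it is $\pm e_k$. If no $c_j$ with $j\ne l$ is $e_k$, put $t_s=t_{s-1}$. If $c_i=e_k$ for some $i\ne l$, let $t_s$ be obtained from $t_{s-1}$ by mutation at $i$. In chart $s-1$, its normal vectors other than the $l$th are $-e_k$ and $c_j+[b_{ij}]_+e_k$. All of them become nonnegative in chart $s$.

The point $\xi$ is the $l$th generator of $O^{t_d}$, and it is a positive multiple of $e_m$ in chart $d$. For small $\delta>0$, the point $\xi+\delta(1,\dots,1)^\top$ of chart $d$ lies in the interiors of both $O^{t_d}$ and $O^{\bu}$. By Lemma~\ref{lem:orthant}, each of these cones is then contained in the other. Part ($a$) gives $\bu=t_d$. So $\bu$ does not contain $l$, and $g_l^{\bu}=e_l$. Since $G^{\bu}$ is invertible, $m=l$ and $\lambda=1$.
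\end{proof}

Equal cluster variables have equal $g$-vectors \cite[Thm.~II.7.2]{Nak23}. This gives the following.

\begin{corollary}\label{cor:int}
Let $B$ be a heavy integer matrix of any rank. Then all equalities among its cluster variables are trivial, and its exchange graph is the $n$-regular tree.
\end{corollary}

\section{A criterion for heaviness}\label{s:examples}

Heaviness is a condition on a whole mutation class. We show that it follows from finitely many inequalities on one matrix. They are an analogue of the minimum assumption in \cite{AC26}.

Write $i\to j$ if $b_{ij}>0$. We say that $B$ \emph{ascends at $l$} if $2p_{ij}\le p_{il}p_{lj}$ for every oriented triangle $i\to l\to j\to i$.

\begin{theorem}\label{thm:asc}
If all weights of $B$ are at least $9$ and $B$ ascends at every index, then $B$ is heavy.
\end{theorem}

\begin{proof}
We show that the matrix reached by a nonempty reduced sequence with last index $k$ has the following properties.
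\begin{enumerate}
\item All its weights are at least $9$.
\item It ascends at every index other than $k$.
\item If $i\to k\to j$, then $j\to i$.
\end{enumerate}
Take the initial matrix and any $l$, or a matrix with these properties and $l\ne k$. Let $U=\{i\mid i\to l\}$ and $V=\{j\mid l\to j\}$. For $i\in U$ and $j\in V$, the mutation at $l$ gives
\[
b_{ij}'=b_{ij}+p_{il}p_{lj}\ge\tfrac12p_{il}p_{lj}\ge\max(p_{il},p_{lj}).
\]
All other weights are unchanged. This gives (1) and (3) for the new matrix, with $l$ in place of $k$. It also gives the inequalities in (2) for the triangles containing $l$.

An oriented triangle of the new matrix that avoids $l$ lies in $U$ or in $V$, so it is unchanged by the mutation. In the case of the initial matrix, we are done. Otherwise, it suffices to show that the triangle avoids $k$. Suppose that it is $i\to k\to j\to i$. If it lies in $U$, then $i\to k\to l$ in the old matrix, and (3) gives $l\to i$. If it lies in $V$, then $l\to k\to j$, and (3) gives $j\to l$. Both are contradictions.
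\end{proof}

\begin{corollary}\label{cor:scale}
Let $L\ge9$. If all weights of $B$ lie in $[L,L^2/2]$, then $B$ is heavy. In particular, the following statements hold in every rank.

\textup{($a$)} If $B$ has no zero off-diagonal entry, then $\lambda B$ is heavy for all sufficiently large real $\lambda$.

\textup{($b$)} Let $B$ be skew-symmetric, with entries above the diagonal chosen independently and uniformly from $[-T,T]$. The probability that $B$ is heavy tends to $1$ as $T\to\infty$.
\end{corollary}

\begin{proof}
We have $2p_{ij}\le L^2\le p_{il}p_{lj}$, so Theorem~\ref{thm:asc} applies. For ($a$), take $L$ to be the least weight of $\lambda B$. For ($b$), take $L=\sqrt{2T}$.
\end{proof}

\begin{thebibliography}{GHKK18}

\bibitem[AC25a]{AC25a} R.~Akagi and Z.~Chen, \emph{Real $C$-, $G$-structures and sign-coherence of cluster algebras}, arXiv:2509.06486.

\bibitem[AC25b]{AC25b} R.~Akagi and Z.~Chen, \emph{Sign-coherence and tropical sign pattern for rank $3$ real cluster-cyclic exchange matrices}, Int. Math. Res. Not. IMRN (2026), Paper No.~rnag262.

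\bibitem[AC26]{AC26} R.~Akagi and Z.~Chen, \emph{Geometric structures of $G$-fans associated with rank $3$ cluster-cyclic exchange matrices}, arXiv:2603.16326.

\bibitem[AY26]{AY26} R.~Akagi and T.~Yurikusa, \emph{Finiteness and completeness of $g$-fans for real-weighted quivers}, arXiv:2611.31946.

\bibitem[CL20]{CL20} P.~Cao and F.~Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020), 1547--1572.

\bibitem[DT22]{DT22} D.~D.~Duffield and P.~Tumarkin, \emph{Categorifications of non-integer quivers: types $H_4$, $H_3$ and $I_2(2n+1)$}, arXiv:2204.12752.

\bibitem[DWZ10]{DWZ10} H.~Derksen, J.~Weyman, and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[Erv24]{Erv24} T.~J.~Ervin, \emph{Unrestricted red size and sign-coherence}, arXiv:2401.14958.

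\bibitem[Fox53]{Fox53} R.~H.~Fox, \emph{Free differential calculus. I}, Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem[FZ07]{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras. IV. Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[GPS10]{GPS10} M.~Gross, R.~Pandharipande, and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010), 297--362.

\bibitem[Nak23]{Nak23} T.~Nakanishi, \emph{Cluster algebras and scattering diagrams}, MSJ Memoirs \textbf{41}, Mathematical Society of Japan, Tokyo, 2023.

\bibitem[NZ12]{NZ12} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem[Rea14]{Rea14} N.~Reading, \emph{Universal geometric cluster algebras}, Math. Z. \textbf{277} (2014), 499--547.

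\bibitem[War14]{War14} M.~Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, Technische Universit\"at Chemnitz, 2014.

\end{thebibliography}

\end{document}
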